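\documentclass[reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
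\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\title[Free Fourier interpolation from spheres]{Free Fourier interpolation from spheres\\ and the parity of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $d\geq 2$, we characterize the data obtained by restricting a Schwartz function on $\R^d$ and its Fourier transform to the spheres $|x|^2=n$. Apart from smoothness and decay, the only constraints are those given by modular forms. We show that an interpolation formula with Schwartz kernels, convergent in the Schwartz topology, exists if and only if $d$ is odd. We also prove that an absolutely convergent formula exists for all $f$ with $f,\hat f=O(|x|^{-B})$ if and only if $B>\max(d,3)$. These results sharpen a theorem of Stoller \cite{St}.
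\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
Fix $d\geq 2$ and let $d\zeta$ be the invariant probability measure on the unit sphere $S\subset\R^d$. Put $n_0=0$ if $d\leq 3$ and $n_0=1$ if $d\geq 4$. We study formulas of the shape
\begin{equation}\label{eq:formula}
f(x)=\sum_{n\geq n_0}\int_S A_n(x,\zeta)f(\sqrt n\zeta)\,d\zeta+\sum_{n\geq n_0}\int_S\tilde A_n(x,\zeta)\hat f(\sqrt n\zeta)\,d\zeta .
\end{equation}
Stoller \cite{St} found smooth kernels for which \eqref{eq:formula} holds pointwise for all $f\in\Sch(\R^d)$. (For $d\leq4$, his statement allows the values and first derivatives at the origin.) We determine which data can occur on the right, and in which dimensions \eqref{eq:formula} can be made an identity in the Schwartz space.

Let $\V_d$ be the Fr\'echet space of sequences $(f_n,\tilde f_n)_{n\geq n_0}$ of pairs of smooth functions on $S$, all of whose $C^j$-norms decrease rapidly in $n$. Functions with index $n=0$ are required to be constant. Consider the continuous map
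\[
\Phi_d:\Sch(\R^d)\to\V_d,\qquad f\mapsto\big(f(\sqrt n\,\cdot),\hat f(\sqrt n\,\cdot)\big)_{n\geq n_0}.
\]
Throughout the paper, a degree $m\in\N_0$ and a weight $k$ are linked by
\[
k=d/2+m .
\]
Put $I_k=\N_0$ if $k<2$ and $I_k=\N$ otherwise. Let $\mathcal R_k$ be the space of modular forms $\varphi$ of weight $k$ for $\Gamma(2)$, with the theta multiplier, that have expansions
\[
\varphi(\tau)=\sum_{n\in I_k}\alpha_ne^{\pi in\tau},\qquad(\tau/i)^{-k}\varphi(-1/\tau)=\sum_{n\in I_k}\tilde\alpha_ne^{\pi in\tau}.
\]
To each $\varphi\in\mathcal R_k$ and each spherical harmonic $u$ of degree $m$ we attach the relation
\begin{equation}\label{eq:relations}
\sum_{n\in I_k}\frac{\alpha_n}{n^{m/2}}\int_Sf_nu\,d\zeta=i^m\sum_{n\in I_k}\frac{\tilde\alpha_n}{n^{m/2}}\int_S\tilde f_nu\,d\zeta,
\end{equation}
where $0^0=1$. We say that a kernel $A(x,\zeta)$ is \emph{of Schwartz class} if $\zeta\mapsto A(\cdot,\zeta)$ is a continuous map $S\to\Sch(\R^d)$.

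\begin{theorem}\label{thm:main}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item The map $\Phi_d$ is an isomorphism of Fr\'echet spaces from $\Sch(\R^d)$ onto the subspace of $\V_d$ defined by the relations \eqref{eq:relations}.
\item If $d$ is odd, there are kernels $A_n,\tilde A_n$ of Schwartz class such that \eqref{eq:formula} holds for every $f\in\Sch(\R^d)$, both series being absolutely convergent in $\Sch(\R^d)$. The kernels are polynomials in $\zeta$, and $A_n(\cdot,\zeta)$ is the Fourier transform of $\tilde A_n(\cdot,\zeta)$.
\item If $d$ is even, there are no kernels of Schwartz class such that \eqref{eq:formula} holds for every $f\in\Sch(\R^d)$, even if the two series are only required to converge as tempered distributions.
\end{enumerate}
\end{theorem}

In odd dimensions the redundancy in the data can be removed altogether, see Corollary \ref{cor:free}. Our second result gives the exact rate of decay needed for \eqref{eq:formula}. For $B\geq d$, let $\W_B$ be the Banach space of all $f\in L^2(\R^d)$ such that $f$ and $\hat f$ are continuous and $O((1+|x|)^{-B})$.

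\begin{theorem}\label{thm:decay}
Let $d\geq 2$ and $B\geq d$.
\begin{enumerate}[(i)]
\item Continuous kernels for which \eqref{eq:formula} holds with absolute convergence, for all $f\in\W_B$ and all $x\in\R^d$, exist if and only if $B>\max(d,3)$. One family of kernels serves for all such $B$. For odd $d$ it can be taken as in Theorem \ref{thm:main}(ii), and for $d\geq5$ the convergence is uniform on $\R^d$.
\item For $d\geq5$, the kernels of \cite[Thm.~1]{St} are $O(n^{d/2-1})$, uniformly on $\R^d\times S$. With these kernels, \eqref{eq:formula} holds for every continuous $f$ with $f,\hat f\in L^1(\R^d)$, at every point where both series converge.
\end{enumerate}
\end{theorem}

\subsection{Context}
The theorem of Radchenko and Viazovska \cite{RV} on the real line provides basis functions in the Schwartz space and a description of the image of the restriction map. Gerbelli-Gauthier and Venkatesh \cite{GV} gave a cohomological proof of the latter. For radial functions in higher dimensions, Schwartz basis functions come from the work of Bondarenko, Radchenko and Seip \cite{BRS}. They were studied further by Ramos and Stoller \cite{RS} and by Radchenko and Sun \cite{RSun}.

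For non-radial functions, the closest earlier works are \cite{St} and \cite{RS}. For $d\geq5$, Stoller's series are shown to converge locally uniformly away from the origin, and his radial basis functions need not decrease rapidly \cite[Prop.~8.1]{St}. He observed that modular forms give necessary conditions of the type \eqref{eq:relations} and left open the problem of finding sufficient ones \cite[\S1.2, \S7]{St}. Ramos and Stoller assemble the Schwartz bases of \cite{BRS} into a non-radial double series, which is not known to converge absolutely. They note in \cite[\S1]{RS} that no description of the image of $\Phi_d$ is available. Theorem \ref{thm:main} gives this description. It also shows that the lack of decay in Stoller's kernels can be repaired exactly when $d$ is odd.

Theorem \ref{thm:decay} should be compared with the condition $B>5d+9/2$ of \cite[Cor.~6.1]{St} and with the bound $O(n^{5d/4+1/8})$, on annuli, of \cite[Lemma~3.1]{St}. Radchenko and Viazovska asked whether their formula holds whenever its right-hand side is defined and converges absolutely \cite[Question~1]{RV}. Bondarenko and Seip \cite{BS} showed that it does not. By Theorem \ref{thm:decay}(ii), the corresponding question for spheres has a positive answer when $d\geq5$. We do not settle that question for $d=2,3,4$.

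\subsection{Ideas}
\subsubsection{A radial estimate that is uniform in the dimension}
As in \cite{St}, spherical harmonics reduce the problem to radial functions in all the dimensions $2k$. The difficulty is to control the dependence on $k$. The topology of $\Sch(\R^d)$ is defined by the norms
\[
\|f\|_s=\|(1+|x|^2)^sf\|_{L^2}+\|(1+|\xi|^2)^s\hat f\|_{L^2},\qquad s\in\N.
\]
We regard the elements $g$ of $\Sch_k=\Sch_{\mathrm{rad}}(\R^{2k})$ as functions of the radius. We write $\hat g$ for the Fourier transform on $\R^{2k}$, and $ug$ for the function $x\mapsto u(x)g(|x|)$ on $\R^d$.

\begin{theorem}\label{thm:radial}
For each $s\in\N$ there are $C,N$, depending only on $d$ and $s$, with the following property. If $m\geq 0$, if $u$ is a homogeneous harmonic polynomial of degree $m$ with $\|u\|_{L^2(S)}=1$, and if $g\in\Sch_k$, then
\[
\|ug\|_s\leq C\sum_{n\in I_k}\big(k(n+1)\big)^Nn^{m/2}\big(|g(\sqrt n)|+|\hat g(\sqrt n)|\big).
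\]
\end{theorem}

By duality, one has to solve the functional equation $F+\tilde F|_k\sS=G$ for a given $G$ of moderate growth. Stoller solves it for Gaussians $G$ by a series of Poincar\'e type, inspired by work of Knopp \cite{Kn}. For general $G$ that series diverges. We first cut $G$ into two holomorphic pieces, each of which is small on one side of the unit semicircle, and then apply the series to each piece from the appropriate side. The cut uses a weighted Cauchy kernel of a kind familiar from the theory of Bergman spaces.

\subsubsection{The role of parity}
The coefficients of a radial formula are unique up to $\mathcal R_k$. For odd $d$ and $k>2$, this space consists of cusp forms. A cusp form is controlled by its first $k^{O(1)}$ coefficients, and so one least squares choice of coefficients is good for all seminorms at once. For even $d$, infinitely many of the spaces $\mathcal R_k$ contain a form that does not vanish at the cusp $1$. The orders of growth of the resulting relations are unbounded, and this is the obstruction. The phenomenon resembles the classical fact that no continuous linear operator solves Borel's problem of prescribing a Taylor series.

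We also need a closed form for Stoller's kernels, given in \S\ref{sec:closed}. It follows from the standard integral formulas for the oscillator representation and may be known to experts. The link between that representation and Fourier interpolation appears in \cite[\S2]{St} and is central to \cite{GV}.

\subsection{Notation and preliminary facts}
We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. All implied constants may depend on $d$. We put $\kappa=\pi^{d/2}/\Gamma(d/2)$, so that $dx=\kappa\,t^{d/2-1}dt\,d\zeta$ for $x=\sqrt t\zeta$. For $\tau$ in the upper half plane $\HH$ we write $y=\imag\tau$ and $e_\tau(r)=e^{\pi i\tau r^2}$.

\subsubsection{Modular forms}\label{sec:modular}
Elements of $\PSL_2(\Z)$ are written $M=\begin{psmallmatrix}a&b\\c&\delta\end{psmallmatrix}$ with $c\geq0$. The theta group $\Gamma_\theta=\Gamma(2)\sqcup\Gamma(2)\sS$ is generated by $\sS:\tau\mapsto-1/\tau$ and $\sT^2:\tau\mapsto\tau+2$. Let $\Theta_2,\Theta_3,\Theta_4$ be Jacobi's theta constants, with $\Theta_3(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau}$. For $M\in\Gamma_\theta$ put
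\[
j_\Theta(M,\tau)=\Theta_3(M\tau)/\Theta_3(\tau),\qquad(F|_kM)(\tau)=j_\Theta(M,\tau)^{-2k}F(M\tau).
\]
Then $j_\Theta(\sS,\tau)=(\tau/i)^{1/2}$ and $j_\Theta(M,\tau)^4=(-1)^c(c\tau+\delta)^2$. The modular forms of weight $k$ for $\Gamma(2)$ are the invariant holomorphic functions of moderate growth. They have the basis $\Theta_2^{4j}\Theta_3^{2k-4j}$, $0\leq j\leq k/2$, see \cite[Thm.~7.1.7]{Ra}.

We measure size in weight $k$ by
\[
[F](\tau)=(2\pi ey/k)^{k/2}|F(\tau)|,\qquad\text{so that}\qquad[F|_kM]=[F]\circ M.
\]
The normalization is chosen so that, for $n\geq1$,
\begin{equation}\label{eq:psi}
[n^{m/2}e^{\pi in\tau}]=n^{-d/4}\psi(2\pi ny/k)^{k/2},\qquad\psi(t)=te^{1-t}\leq\psi(1)=1.
\end{equation}

\subsubsection{Two sets of matrices}\label{sec:sets}
Let $\B$ and $\tilde\B$ be the sets of $M\in\Gamma_\theta$ with $|a|<c$ and with $c$ even and odd, respectively. By \cite[Lemmas~5.1, 5.2]{St}, these are the sets used there. Both are stable under right multiplication by $\sT^{\pm2}$, and their elements are determined by their bottom rows. Moreover,
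\begin{equation}\label{eq:sets}
\tilde\B=\B\sS\sqcup\{\sS\}.
\end{equation}
Indeed, for $1\neq M\in\Gamma(2)$, the equation $a\delta-bc=1$ shows that $|a|<c$ if and only if $|b|<|\delta|$.

\subsubsection{Radial bases in a fixed dimension}
We use the following result of \cite{BRS}, in the form \cite[Thm.~A]{RS}. For each $k$ there are $a_{k,n}\in\Sch_k$, $n\in I_k$, all of whose seminorms grow polynomially in $n$, such that
\begin{equation}\label{eq:BRS}
g=\sum_{n\in I_k}\big(g(\sqrt n)\,a_{k,n}+\hat g(\sqrt n)\,\hat a_{k,n}\big)\qquad(g\in\Sch_k).
\end{equation}
No uniformity in $k$ is assumed. Only for Theorem \ref{thm:decay} with $d\leq4$ do we also need that, for fixed $r\geq0$ and $\varepsilon>0$,
\begin{equation}\label{eq:low}
|a_{k,n}(r)|+|\hat a_{k,n}(r)|\ll_{r,\varepsilon}
\begin{cases}n^{1/2+\varepsilon},&k=1,\ 3/2,\\ n^{1+\varepsilon},&k=2.\end{cases}
\end{equation}
For $k=1,2$ this is due to \cite{BRS}, see \cite[(1.2)]{RSun}. For $k=3/2$ it follows from \cite[Thm.~1.3, Cor.~1.4]{RSun}.

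\section{Harmonic analysis and the image of the restriction map}\label{sec:harmonic}
In this section we pass to sequences and deduce Theorem \ref{thm:main}(i) from Theorem \ref{thm:radial}. The latter is proved in \S\ref{sec:poincare}.

Let $\U_m$ be a real basis of the homogeneous harmonic polynomials of degree $m$, orthonormal in $L^2(S)$. Sums over $u$ run over all the $\U_m$, and $m$ denotes the degree of $u$. We recall the following from \cite[Lemmas~1.1, 1.2, and Prop.~2.1 with its proof]{St}. The maps
\[
g\mapsto ug,\qquad f\mapsto f_u,\quad f_u(r)=r^{-m}\int_Sf(r\zeta)u(\zeta)\,d\zeta,
\]
are continuous between $\Sch_k$ and $\Sch(\R^d)$, and $\widehat{ug}=i^{-m}u\hat g$. On each sphere, $f=\sum_uuf_u$ is an orthogonal expansion. The Gaussians $e_\tau$ span a dense subspace of $\Sch_k$, and the functions $ue_\tau$ span a dense subspace of $\Sch(\R^d)$.

A \emph{sequence} in weight $k$ is a family $\bc=(\bc_n)_{n\in I_k}$ of vectors $\bc_n=(c_n,\tilde c_n)\in\C^2$. We put
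\[
\langle\bc,\bv\rangle=\sum_n(c_nv_n+\tilde c_n\tilde v_n),\qquad
\phi_k(g)=\big(n^{m/2}g(\sqrt n),\,n^{m/2}\hat g(\sqrt n)\big)_{n\in I_k}.
\]
The \emph{coordinates} of $v=(f_n,\tilde f_n)\in\V_d$ are the entries of the sequences
\[
\bv^u_n=\Big(\int_Sf_nu\,d\zeta,\ i^m\int_S\tilde f_nu\,d\zeta\Big).
\]
A function on $S$ is smooth exactly when its spherical harmonic coefficients decrease rapidly. Thus $\V_d$ is the space of arrays defined by the norms
\[
|v|_N=\sum_u\sum_{n\in I_k}\big(k(n+1)\big)^N|\bv_n^u|,\qquad N\in\N.
\]
For $v=\Phi_df$ we have $\bv^u=\phi_k(f_u)$.

A sequence $\bc$ of polynomial growth \emph{represents} a functional $\ell\in\Sch_k'$ if $\ell(g)=\langle\bc,\phi_k(g)\rangle$ for all $g$. By the density of the Gaussians, this is equivalent to
\begin{equation}\label{eq:functional}
F(\tau)+(\tilde F|_k\sS)(\tau)=\ell(e_\tau),\quad\text{where}\quad(F,\tilde F)(\tau)=\sum_{n\in I_k}n^{m/2}\bc_ne^{\pi in\tau}.
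\end{equation}
By \eqref{eq:BRS}, every $\ell$ is represented by $\ell(\ba_k)$, where $\ba_k$ is the sequence of pairs of functions $n^{-m/2}(a_{k,n},\hat a_{k,n})$. By the Hahn--Banach theorem, Theorem \ref{thm:radial} is equivalent to the following statement, with $C,N$ depending only on $d$ and $s$:
\begin{equation}\label{eq:dual}
\begin{gathered}
\text{if $|\ell(g)|\leq\|ug\|_s$ for all $g\in\Sch_k$, then $\ell$ is represented}\\
\text{by a sequence with $|\bc_n|\leq C\big(k(n+1)\big)^N$.}
\end{gathered}
\end{equation}

Let $\Nul_k$ be the space of sequences that represent zero. For such a sequence, $F$ has moderate growth and is invariant under the generators $\sT^2$ and $\sS\sT^2\sS$ of $\Gamma(2)$. Conversely, each $F\in\mathcal R_k$ gives an element of $\Nul_k$, with $\tilde F=-F|_k\sS$. Hence $\Nul_k\cong\mathcal R_k$, and the relations \eqref{eq:relations} say that
\begin{equation}\label{eq:relations2}
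\langle\bz,\bv^u\rangle=0\qquad\text{for all $u$ and all $\bz\in\Nul_k$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Theorem \ref{thm:radial} gives
\begin{equation}\label{eq:stable}
\|f\|_s\leq\sum_u\|uf_u\|_s\leq2C|\Phi_df|_N .
\end{equation}
So $\Phi_d$ is an isomorphism onto its image, and the image is closed. Its elements satisfy \eqref{eq:relations2} by the definition of $\Nul_k$.

Conversely, let $v$ satisfy \eqref{eq:relations2}. In the dual of the space of rapidly decreasing sequences, the annihilator of $\phi_k(\Sch_k)$ is $\Nul_k$. By the Hahn--Banach theorem, $\bv^u$ lies in the closure of $\phi_k(\Sch_k)$. Hence the $u$-component of $v$ lies in the image of $\Phi_d$. The sum of these components converges to $v$ in $\V_d$, so $v$ lies in the image too.
\end{proof}

\section{Kernels in closed form}\label{sec:closed}
Let $M\in\B\cup\tilde\B$. By \S\ref{sec:modular},
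\[
j_\Theta(M,\tau)=\gamma_M\big((\tau+\delta/c)/i\big)^{1/2},
\]
with a constant satisfying $\gamma_M^2=\pm ic$ on $\B$ and $\gamma_M^2=\pm c$ on $\tilde\B$. Define a sign $\eta_M$ by requiring that $i\eta_M\gamma_M^2/c$ equal $1$ on $\B$ and $i$ on $\tilde\B$. Put
\[
K_M(x,\xi)=\gamma_M^{-d}\exp\Big(\frac{\pi i}{c}\big(a|x|^2+2\eta_M\,x\cdot\xi+\delta|\xi|^2\big)\Big).
\]
The integral operator $K_M$ with this kernel is unitary on $L^2(\R^d)$, and
\begin{equation}\label{eq:shift}
K_{M\sT^{2j}}(x,\xi)=K_M(x,\xi)e^{2\pi ij|\xi|^2}\qquad(j\in\Z).
\end{equation}
The identities $\widehat{ue_\tau}=i^{-m}(\tau/i)^{-k}ue_{-1/\tau}$ and $M\tau=a/c-c^{-2}(\tau+\delta/c)^{-1}$ give
\begin{equation}\label{eq:gauss}
K_M(ue_\tau)=(i\eta_M\gamma_M^2/c)^m\,j_\Theta(M,\tau)^{-2k}\,ue_{M\tau}.
\end{equation}
By density it follows that, for all $f\in L^2(\R^d)$,
\begin{equation}\label{eq:pair}
K_{\sS}\hat f=f,\qquad K_{M\sS}\hat f=K_Mf\quad(M\in\B).
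\end{equation}

Let $m_0$ be the least degree for which $k>2$. Thus $m_0=0$ for $d\geq5$, $m_0=1$ for $d=3,4$, and $m_0=2$ for $d=2$. For $w\in\R^d$, let $W(w,\cdot)$ be the function $\zeta\mapsto e^{2\pi iw\cdot\zeta}$ minus its projection onto the spherical harmonics of degree less than $m_0$. This projection is bounded on $C(S)$ and fixes the polynomials of degree less than $m_0$. Therefore
\begin{equation}\label{eq:W}
|W(w,\zeta)|\ll\min(1,|w|)^{m_0},\qquad|\nabla_wW(w,\zeta)|\ll1.
\end{equation}
Let $K_M^\flat(x,r\zeta)$ be obtained from $K_M(x,r\zeta)$ by replacing the factor $e^{2\pi i\eta_Mrx\cdot\zeta/c}$ by $W(\eta_Mrx/c,\zeta)$. Put $A_0^\flat=\tilde A_0^\flat=0$ and, for $n\geq1$,
\begin{align*}
A_n^\flat(x,\zeta)&=-\kappa\,n^{d/2-1}\sum_{M\in\B/\langle\sT^2\rangle}K^\flat_M(x,\sqrt n\zeta),\\
\tilde A_n^\flat(x,\zeta)&=\kappa\,n^{d/2-1}\sum_{M\in\tilde\B/\langle\sT^2\rangle}K^\flat_M(x,\sqrt n\zeta).
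\end{align*}

\begin{proposition}\label{prop:closed}
These series converge locally uniformly and have the following properties.
\begin{enumerate}[(i)]
\item For $n\geq 1$, $x\in\R^d$ and $\zeta\in S$,
\[
|A_n^\flat(x,\zeta)|+|\tilde A_n^\flat(x,\zeta)|\ll
\begin{cases}
n^{d/2-1},&d\geq5,\\
n\log(2+|x|\sqrt n),&d=4,\\
|x|^{1/2}n^{3/4},&d=3,\\
|x|\,n^{1/2},&d=2.
\end{cases}
\]
\item If $d=3$ and $X\geq1$, then $\sum_{X\leq n<2X}\big(|A_n^\flat(x,\zeta)|^2+|\tilde A_n^\flat(x,\zeta)|^2\big)\ll(1+|x|)^2X^2$.
\item With these kernels, \eqref{eq:formula} holds pointwise for all $f\in\Sch(\R^d)$ such that $f_u=0$ whenever $m<m_0$.
\item If $d\geq5$, these are the kernels of \cite[Thm.~1]{St}. For continuous $f$ with $f,\hat f\in L^1$, both series in \eqref{eq:formula} are then Abel summable, uniformly in $x$, and their Abel sums add up to $f(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
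(i) There are at most $2c$ cosets with a given $c$. By \eqref{eq:W}, both series are dominated by a multiple of
\[
n^{d/2-1}\sum_{c\geq1}c^{1-d/2}\min(1,|x|\sqrt n/c)^{m_0}.
\]
This gives the convergence and the four bounds.

(ii) Let $X,Q\geq 1$ be powers of two and consider the $O(Q^2)$ cosets with $Q\leq c<2Q$. Write $K_M^\flat(x,\sqrt t\zeta)=\beta_M(t)e^{\pi i\delta t/c}$ and put $H=\min(X,Q^2)$. By \eqref{eq:W}, for $X\leq t\leq2X$,
\[
|\beta_M(t)|+H|\beta_M'(t)|\ll(1+|x|)Q^{-5/2}H^{1/2}.
\]
The points $\delta/2c$ are $(8Q^2)^{-1}$-separated modulo $1$. For an interval $J$ of $H$ consecutive integers and any constants $b_M$, the large sieve inequality \cite{MV} therefore gives
\[
\sum_{n\in J}\Big|\sum_Mb_Me^{\pi i\delta n/c}\Big|^2\leq(H+8Q^2)\sum_M|b_M|^2.
\]
Take $J\subset[X,2X)$ with left endpoint $t_0$ and write $\beta_M(n)=\beta_M(t_0)+\int_{t_0}^n\beta_M'(t)\,dt$. Minkowski's inequality yields
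\[
\Big(\sum_{n\in J}\Big|\sum_M\beta_M(n)e^{\pi i\delta n/c}\Big|^2\Big)^{1/2}\ll(1+|x|)Q^{-1/2}H^{1/2}.
\]
Adding the squares over $X/H$ such intervals, we bound the $\ell^2$-norm on $[X,2X)$ by $O((1+|x|)Q^{-1/2}X^{1/2})$. It remains to sum over $Q$ and to restore the factor $n^{1/2}$.

(iii) For such $f$, the operators $K_M$ and $K_M^\flat$ agree on $f$ and on $\hat f$. The lower left entry of $M\sS$ is $|\delta|$. Estimating both sides of \eqref{eq:pair} by \eqref{eq:W}, we get
\begin{equation}\label{eq:dispersive}
|K_Mf(x)|=|K_{M\sS}\hat f(x)|\ll_{f,x}\max(c,|\delta|)^{-d/2-m_0}\qquad(M\in\B).
\end{equation}
This is summable over $M$. By \eqref{eq:sets} and \eqref{eq:pair},
\begin{equation}\label{eq:telescope}
f(x)=-\sum_{M\in\B}K_Mf(x)+\sum_{M\in\tilde\B}K_M\hat f(x).
\end{equation}
Fix $M$ and $x$. Put $h(t)=\kappa\,t^{d/2-1}\int_SK_M^\flat(x,\sqrt t\zeta)f(\sqrt t\zeta)\,d\zeta$ for $t>0$, and $h(t)=0$ for $t\leq0$. This function is continuous and rapidly decreasing. By \eqref{eq:shift} we have $\hat h(-j)=K_{M\sT^{2j}}f(x)$, which is summable in $j$. So Poisson summation applies to $h$. Summing over the cosets, we obtain
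\begin{equation}\label{eq:poisson}
-\sum_{M\in\B}K_Mf(x)=\sum_{n\geq1}\int_SA_n^\flat(x,\zeta)f(\sqrt n\zeta)\,d\zeta.
\end{equation}
The second sum in \eqref{eq:telescope} is treated in the same way.

(iv) Now $m_0=0$. Take $f=ue_\tau$ in \eqref{eq:poisson}. By \eqref{eq:gauss}, the left side is $u(x)$ times the generating series $F_{2k}(\tau,|x|)$ of \cite[\S5.4]{St}. Hence $A_n^\flat(x,\cdot)$ has the same spherical harmonic coefficients as Stoller's kernel. The same argument applies to $\tilde A_n^\flat$.

The constant in \eqref{eq:dispersive} can now be taken to be $\|f\|_*=\|f\|_{L^1}+\|\hat f\|_{L^1}$. So \eqref{eq:telescope} holds whenever $\|f\|_*<\infty$, and each of its two sums is $O(\|f\|_*)$, uniformly in $x$. The proof of \eqref{eq:poisson} applies to $fe^{-\pi\varepsilon|\cdot|^2}$, which tends to $f$ in the norm $\|\cdot\|_*$ as $\varepsilon\to0$. This shows that the first series in \eqref{eq:formula} is uniformly Abel summable to the first term of \eqref{eq:telescope}. For the second series, multiply $\hat f$ by the Gaussian instead.
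\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We now prove parts (ii) and (iii) of Theorem \ref{thm:main}, still assuming Theorem \ref{thm:radial}.

\subsection{Odd dimensions}\label{sec:odd}
Let $d\geq3$ be odd. For sequences in weight $k>2$, put
\[
\|\bc\|_\omega^2=\sum_{n\geq1}\omega_n|\bc_n|^2,\qquad\omega_n=\frac{n^{1-d}}{\log^2(n+1)},
\]
and let $\|\bc\|_{\omega,X}$ be the seminorm obtained by summing over $n\leq X$ only. For $m\geq m_0$, Proposition \ref{prop:closed}(iii) shows that the functional $g\mapsto u(x)g(|x|)$ is represented by
\[
\bb^u(x)=\Big(\int_SA_n^\flat(x,\zeta)u(\zeta)\,d\zeta,\ i^{-m}\int_S\tilde A_n^\flat(x,\zeta)u(\zeta)\,d\zeta\Big)_{n\geq1}.
\]
By Bessel's inequality and Proposition \ref{prop:closed}(i),(ii),
\begin{equation}\label{eq:D}
D(x):=\sum_{u:\ m\geq m_0}\|\bb^u(x)\|_\omega^2<\infty,\qquad\text{and $D$ is bounded if $d\geq5$.}
\end{equation}
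The parity of $d$ enters through the next lemma.

\begin{lemma}\label{lem:cusp}
There are numbers $X_k$ with $k\leq X_k\ll k^{O(1)}$ such that $\|\bz\|_\omega\leq2\|\bz\|_{\omega,X_k}$ for all $k>2$ and all $\bz\in\Nul_k$.
\end{lemma}

\begin{proof}
Let $\bz\neq0$, with generating functions $F$ and $\tilde F=-F|_k\sS$. The form $F$ vanishes at the cusps $\infty$ and $0$. As $2k$ is odd, every element of the basis in \S\ref{sec:modular} contains a factor $\Theta_3$, so $F$ also vanishes at the cusp $1$. Hence $[F]$ attains a maximum $\mu$ on $\HH$, which is also the maximum of $[\tilde F]$.

Parseval's identity on a horizontal line and \eqref{eq:psi} give, for all $y>0$,
\begin{equation}\label{eq:parseval}
\sum_nn^{-d/2}|z_n|^2\psi(2\pi ny/k)^k\leq\mu^2,
\end{equation}
and likewise for $\tilde z_n$. We have $\psi(t)^k\geq1/e$ for $1\leq t\leq1+1/k$. Using $O(k)$ values of $y$, we find $\sum_{X\leq n\leq2X}n^{-d/2}|\bz_n|^2\ll k\mu^2$. Since $d\geq3$, it follows that
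\begin{equation}\label{eq:tail}
\sum_{n>X}\omega_n|\bz_n|^2\ll k\mu^2X^{-1/2}\qquad(X\geq1).
\end{equation}

Next we bound $\mu$ in terms of the first coefficients. The maximum is attained at a point $Mw$, where $w$ lies in the standard fundamental domain of $\PSL_2(\Z)$ and $M$ is one of six fixed coset representatives for $\Gamma(2)$. The function $h(\tau)=(c\tau+\delta)^{-4k}F(M\tau)^4$ is $2$-periodic and vanishes at infinity, and $y^{2k}|h(\tau)|$ is maximal at $\tau=w$. By the maximum principle, $e^{\pi y}\max_{\imag\tau=y}|h(\tau)|$ is non-increasing in $y$. Since $y^{2k}e^{-\pi y}$ is strictly decreasing for $y>2k/\pi$, we get $\imag w\leq2k/\pi$. Thus $y_0=\imag(Mw)\gg1/k$.

By \eqref{eq:psi},
\[
\mu\leq\sum_nn^{-d/4}|z_n|\,\psi(2\pi ny_0/k)^{k/2}.
\]
Here $n^{-d/4}|z_n|\leq\mu$ by \eqref{eq:parseval}, and $\psi(t)^{k/2}\leq\psi(t)\leq2e^{-t/2}$. For a large constant $C_1$, the terms with $n>C_1k^3$ therefore contribute at most $\mu/2$. By the Cauchy--Schwarz inequality,
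\[
\mu\leq2\sum_{n\leq C_1k^3}|z_n|\ll k^{O(1)}\|\bz\|_{\omega,C_1k^3}.
\]
Insert this into \eqref{eq:tail} and take $X_k=C_2k^{C_2}$ with $C_2$ large.
\end{proof}

By the \emph{swap} we mean the interchange of the two entries of every $\bc_n$. It preserves $\Nul_k$ and the seminorms above.

\begin{lemma}\label{lem:projection}
For $k>2$ there are integers $\nu_k\geq0$ with $\nu_k\to\infty$, and linear projections $\Pi_k$ from the space of all sequences onto $\Nul_k$, which commute with the swap and satisfy
\[
(\Pi_k\bc)_n=\bc_n\quad(n\leq\nu_k),\qquad\|\Pi_k\bc\|_\omega\leq11\|\bc\|_{\omega,X_k}.
\]
\end{lemma}

\begin{proof}
Fix $j\geq1$ and $\zeta_0\in S$. Since $\sum_{u\in\U_m}u(\zeta_0)^2=|\U_m|$, we can pick $u\in\U_m$ with $|u(\zeta_0)|\geq1$. The functional $g\mapsto j^{m/2}g(\sqrt j)$ is represented by a unit vector, and also by $\bb^u(\sqrt j\zeta_0)/u(\zeta_0)$. By \eqref{eq:D}, the norm of the latter sequence tends to zero as $k\to\infty$. The swapped sequences represent $g\mapsto j^{m/2}\hat g(\sqrt j)$.

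Let $P$ be the truncation to $n\leq\nu_k$. On the range of $P$, let $E$ be the linear map that sends each unit vector to the second representing sequence just found. Then $1-E$ takes values in $\Nul_k$. If $\nu_k\leq k$ tends to infinity slowly enough, with $\nu_k=0$ for small $k$, then $E$ has norm at most $1/2$ for $\|\cdot\|_\omega$. The map
\[
\Pi'=(1-E)(1-PE)^{-1}P
\]
takes values in $\Nul_k$ and satisfies $P\Pi'=P$ and $\|\Pi'\bc\|_\omega\leq3\|\bc\|_{\omega,X_k}$.

By Lemma \ref{lem:cusp}, $\|\cdot\|_{\omega,X_k}$ is a norm on $\Nul_k$. Let $\Pi''$ be the orthogonal projection onto $\Nul_k\cap\ker P$ with respect to this seminorm. The same lemma gives $\|\Pi''\bc\|_\omega\leq2\|\bc\|_{\omega,X_k}$. Then $\Pi=\Pi'+\Pi''(1-\Pi')$ is a projection onto $\Nul_k$ with $P\Pi=P$, and it obeys the required bound with the constant $3+2\cdot4=11$. Let $\Pi_k$ be the average of $\Pi$ and its conjugate by the swap.
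\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Since $\Pi_k\bc$ depends on only finitely many entries of $\bc$, we may apply $\Pi_k$ to a sequence of functions. Put $\ba_k^*=(1-\Pi_k)\ba_k$ for $k>2$, and $\ba_{3/2}^*=\ba_{3/2}$ if $d=3$. The entries of $\ba_k^*$ lie in $\Sch_k$. As $\Pi_k$ commutes with the swap, they form pairs $(a_{k,n}^*,\hat a_{k,n}^*)$. Define
\begin{align*}
A_n(x,\zeta)&=\sum_{u:\ n\in I_k}a_{k,n}^*(|x|)\,u(x)u(\zeta),\\
\tilde A_n(x,\zeta)&=\sum_{u:\ n\in I_k}i^m\,\hat a_{k,n}^*(|x|)\,u(x)u(\zeta).
\end{align*}
These sums are finite, because $a_{k,n}^*=0$ when $k>2$ and $\nu_k\geq n$. So the kernels are of Schwartz class and polynomial in $\zeta$, and they are related by the Fourier transform as stated.

Fix $s$, let $k>2$, and let $\ell$ and $\bc$ be as in \eqref{eq:dual}. Then $\ell(\ba_k)-\bc\in\Nul_k$, so that $\ell(\ba_k^*)=(1-\Pi_k)\bc$. Therefore
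\[
|\ell(\ba_k^*)_n|\leq|\bc_n|+11\,\omega_n^{-1/2}\|\bc\|_{\omega,X_k}.
\]
Taking the supremum over $\ell$, we obtain
\[
\|ua_{k,n}^*\|_s+\|u\hat a_{k,n}^*\|_s\leq C'\big(k(n+1)\big)^{N'},
\]
with $C',N'$ depending only on $d$ and $s$. After enlarging them, this also covers $k=3/2$. Hence both series in \eqref{eq:formula} converge absolutely in $\Sch(\R^d)$, and their sum depends continuously on $f$. Finally, $\ba_k^*(r)$ represents $g\mapsto g(r)$. So \eqref{eq:formula} holds for all $f=ug$, and by density for all $f$.
\end{proof}

\subsection{Even dimensions}
\begin{proposition}\label{prop:even}
Let $d$ be even. There is no linear map $R:\V_d\to\Sch'(\R^d)$ such that
\begin{enumerate}[(a)]
\item $R\Phi_df=f$ for all $f\in\Sch(\R^d)$,
\item $|(Rv)(h)|\leq C|v|_N\|h\|_s$ for some $C,N,s$ and all $v\in\V_d$, $h\in\Sch(\R^d)$,
\item $Rv\in\Sch(\R^d)$ whenever $v$ has only finitely many nonzero coordinates.
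\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $R$ exists. We may assume $N\geq d$. Choose $m>2N+2$ such that $k$ is an even integer, and fix $u\in\U_m$. Let $\Nul_k^0$ be the space of $\bz\in\Nul_k$ with $\bz_n=O(n^N)$. For such $\bz$, the generating function satisfies
\[
F(1+iy)=O(y^{-m/2-N-1})=o(y^{-k})\qquad(y\to0).
\]
On the other hand, $\varphi=\Theta_2^{2k-4}\Theta_4^4$ belongs to $\mathcal R_k$, since $\varphi|_k\sS=\Theta_4^{2k-4}\Theta_2^4$, and
\[
|\varphi(1+iy)|=\Theta_2(iy)^{2k-4}\Theta_3(iy)^4\sim y^{-k}.
\]
So $\Nul_k^0$ is a proper subspace of the finite-dimensional space $\Nul_k$. Choose a finitely supported sequence $\bv$ that is annihilated by $\Nul_k^0$ but not by $\Nul_k$. Let $v\in\V_d$ have $\bv^u=\bv$ and no other nonzero coordinates. Then $v$ violates \eqref{eq:relations2}.

The dual of the sequence space with norm $\sum_n(n+1)^N|\bv_n|$ consists of the sequences that are $O(n^N)$. In it, the annihilator of $\phi_k(\Sch_k)$ is $\Nul_k^0$. By the Hahn--Banach theorem, there are $g_j\in\Sch_k$ with
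\[
|\Phi_d(ug_j)-v|_N\to0.
\]
By (a) and (b), the functions $ug_j$ tend to $f=Rv$ as tempered distributions. By (c), $f$ is a Schwartz function. Parts (i) and (iii) of Proposition \ref{prop:closed} show that $ug_j$ and $u\hat g_j$ are Cauchy sequences for locally uniform convergence. Thus $ug_j\to f$ and $\widehat{ug_j}\to\hat f$ locally uniformly. It follows that $\Phi_df=v$, which contradicts \eqref{eq:relations2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Suppose that such kernels exist. The continuous bilinear forms
\[
(f,h)\mapsto\int_{\R^d}h(x)\int_SA_n(x,\zeta)f(\sqrt n\zeta)\,d\zeta\,dx
\]
on $\Sch(\R^d)\times\Sch(\R^d)$ are pointwise bounded in $n$. By the Banach--Steinhaus theorem for Fr\'echet spaces, they are bounded by $C\|f\|_s\|h\|_s$ for some $C,s$. The same holds for $\tilde A_n$.

Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. Each entry $f_n$ of an element of $\V_d$ arises by restricting the function $\chi(|x|^2-n)f_n(x/|x|)$. The norm $\|\cdot\|_s$ of this function is at most $\|f_n\|_{C^{2s}}$ times a fixed polynomial in $n$. Hence
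\[
Rv=\sum_n\int_S\big(A_n(\cdot,\zeta)f_n(\zeta)+\tilde A_n(\cdot,\zeta)\tilde f_n(\zeta)\big)\,d\zeta
\]
converges in $\Sch'(\R^d)$ for every $v\in\V_d$ and satisfies (b). It satisfies (a) and (c) by assumption. This contradicts Proposition \ref{prop:even}.
\end{proof}

\begin{remark}
Any one seminorm can be controlled in even dimensions as well. By \eqref{eq:stable}, $\Phi_d^{-1}$ is bounded from a continuous Hilbert norm on $\V_d$ to $\|\cdot\|_s$. Composing with an orthogonal projection gives a continuous left inverse of $\Phi_d$ with values in the completion of $\Sch(\R^d)$ for $\|\cdot\|_s$. This left inverse depends on $s$.
\end{remark}

\subsection{Removing the redundancy}
\begin{corollary}\label{cor:free}
For $d\geq2$, the following are equivalent.
\begin{enumerate}[(i)]
\item The dimension $d$ is odd.
\item After a suitable set of coordinates is discarded, $\Phi_d$ becomes an isomorphism onto the space of all arrays, indexed by the remaining coordinates, that decrease rapidly in $(m,n)$.
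\item The image of $\Phi_d$ is complemented in $\V_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (ii) provides a continuous left inverse $\V_d\to\Sch(\R^d)$ of $\Phi_d$. By Theorem \ref{thm:main}(i), the existence of such a map is equivalent to (iii). By Proposition \ref{prop:even}, it implies (i).

Now let $d$ be odd. For $k>2$, we proceed as in Auerbach's lemma. Among the coordinates with $n\leq X_k$, choose $\dim\Nul_k\leq k$ for which the minor of a fixed basis of $\Nul_k$ has the largest modulus. This minor is nonzero by Lemma \ref{lem:cusp}. By Cramer's rule, the basis of $\Nul_k$ dual to the chosen coordinates has entries of modulus at most $1$ for $n\leq X_k$. By Lemma \ref{lem:cusp} again, all its entries are $O(\omega_n^{-1/2})$, uniformly in $k$. For $k=3/2$ there is one relation, and we choose any coordinate that occurs in it.

The relations \eqref{eq:relations2} now express the chosen coordinates in terms of the others, with polynomially bounded coefficients. The chosen coordinates have $n\ll k^{O(1)}$. Hence the image of $\Phi_d$ is the graph of a continuous linear map defined on all rapidly decreasing arrays in the other coordinates. This proves (ii).
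\end{proof}

\section{A Poincar\'e-type construction in large weight}\label{sec:poincare}
We prove Theorem \ref{thm:radial} in its dual form \eqref{eq:dual}.

\subsection{Geometric preliminaries}
Let $\rho(\tau,z)$ be the hyperbolic distance on $\HH$, and put $\rho(\tau)=\rho(\tau,i)$. Let $L$ be the geodesic $|z|=1$ and let $\sigma(\tau)$ be the signed distance to $L$, counted positively for $|\tau|<1$. Thus
\[
\cosh\rho(\tau)=\frac{1+|\tau|^2}{2y},\qquad\sinh\sigma(\tau)=\frac{1-|\tau|^2}{2y}.
\]
Both functions are $1$-Lipschitz. We have $\rho\circ\sS=\rho$ and $\sigma\circ\sS=-\sigma$.

\begin{lemma}\label{lem:geometry}
For $M\in\B\cup\tilde\B$ we have $\frac12(c^2+\delta^2)\leq e^{\rho(Mi)}\leq4e^{2\sigma(Mi)}$.
\end{lemma}

\begin{proof}
Put $X=a^2+b^2$, $Y=c^2+\delta^2$ and $Z=|ac+b\delta|$, so that $XY=Z^2+1$. Then $2\cosh\rho(Mi)=X+Y$, which gives the first inequality. Also $2\sinh\sigma(Mi)=Y-X$, which is non-negative by \S\ref{sec:sets}. Therefore
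\[
4e^{2\sigma(Mi)}\geq4\cosh^2\sigma(Mi)=(Y-X)^2+4=(X+Y-2Z)(X+Y+2Z).
\]
The first factor on the right is a positive integer. So the product is at least $X+Y\geq e^{\rho(Mi)}$.
\end{proof}

\subsection{Cutting along the semicircle}
\begin{lemma}\label{lem:split}
Let $s,p\geq1$ and $k\geq2(s+p+1)$. Let $G$ be holomorphic on $\HH$ with $[G]\leq e^{s\rho}$. Then $G=G_1+G_2|_k\sS$, where $G_1,G_2$ are holomorphic on $\HH$ and
\[
[G_1]+[G_2]\ll_{s,p}\sqrt k\;e^{s\rho-p\sigma}.
\]
\end{lemma}

\begin{proof}
Orient $L$ counterclockwise. For $\tau\in\HH\setminus L$, put
\[
\mathcal C(\tau)=\frac1{2\pi i}\int_L\Big(\frac{z-1/z}{\tau-1/z}\Big)^{k-1}\frac{G(z)}{z-\tau}\,dz.
\]
For $\tau,z\in\HH$, both $z-1/z$ and $\tau-1/z$ lie in $\HH$. So the principal branch of the power is holomorphic on $\HH\times\HH$, and it equals $1$ on the diagonal.

On $L$ we have $1/z=\bar z$. With $\varrho=\rho(\tau,z)$,
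\[
|\tau-\bar z|=2\sqrt{y\imag z}\,\cosh(\varrho/2),\qquad|\tau-z|=2\sqrt{y\imag z}\,\sinh(\varrho/2).
\]
Let $t$ be hyperbolic arc length on $L$, measured from the point nearest to $\tau$. Using $\rho(z)\leq\rho(\tau)+\varrho$ and $k\geq2(s+p+1)$, we get
\[
[\mathcal C](\tau)\leq\frac1{4\pi}\int_\R\frac{[G](z)\,dt}{\sinh(\varrho/2)\cosh^{k-1}(\varrho/2)}
\ll_{s,p}e^{s\rho(\tau)}\int_\R\big(1+\varrho^{-1}\big)e^{-(p+1)\varrho}\,dt.
\]
Now $\varrho\geq\max(|\sigma(\tau)|,|t|)\geq|t\sigma(\tau)|^{1/2}$. So the integral converges locally uniformly off $L$, and
\[
[\mathcal C]\ll_{s,p}\big(1+|\sigma|^{-1/2}\big)e^{s\rho-p|\sigma|}.
\]

Put $G_1=\mathcal C$ where $\sigma>0$, and $G_1=\mathcal C+G$ where $\sigma<0$. A local deformation of the contour and the residue theorem show that $G_1$ extends holomorphically across $L$. Put $G_2=(G-G_1)|_k\sS$. Since $G-G_1$ equals $-\mathcal C$ where $\sigma<0$ and $G-\mathcal C$ where $\sigma>0$, we have
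\[
[G_1]+[G_2]\ll_{s,p}\big(1+|\sigma|^{-1/2}\big)e^{s\rho-p\sigma}\qquad\text{on }\HH\setminus L.
\]
Finally, apply the mean value property on the Euclidean disc with center $\tau$ and radius $y/2k$. On this disc, $(\imag z)^{k/2}$, $e^\rho$ and $e^\sigma$ vary by bounded factors. Its hyperbolic radius is comparable to $1/k$, so the mean of $|\sigma|^{-1/2}$ over it is $O(\sqrt k)$.
\end{proof}

\subsection{The generating series and their coefficients}
\begin{proof}[Proof of Theorem \ref{thm:radial}]
Put $p=2s+4$ and $q=s+p$. Implied constants may now depend on $s$. For the finitely many $k<2q+2$, the sequence $\ell(\ba_k)$ satisfies \eqref{eq:dual}. So let $k\geq2q+2$, and let $\ell$ be as in \eqref{eq:dual}.

The function $G(\tau)=\ell(e_\tau)$ is holomorphic. For $j\in\{0,s\}$, Stirling's formula gives
\[
(2\pi ey/k)^k\,\big\||x|^{2j}ue_\tau\big\|_{L^2}^2=\kappa\,(e/k)^k\,\Gamma(k+2j)(2\pi y)^{-2j}\ll(k/y)^{2j}.
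\]
For the Fourier transform of $ue_\tau$, the same bound holds with $y/|\tau|^2$ in place of $y$ on the right. Hence $[G]\ll k^se^{s\rho}$. By Lemma \ref{lem:split},
\[
G=G_1+G_2|_k\sS,\qquad[G_j]\ll k^{s+1/2}e^{s\rho-p\sigma}.
\]
For $M\in\B\cup\tilde\B$, the Lipschitz property and Lemma \ref{lem:geometry} give
\[
[G_j](M\tau)\ll k^{s+1/2}e^{q\rho(\tau)}e^{s\rho(Mi)-p\sigma(Mi)}\ll k^{s+1/2}e^{q\rho(\tau)}(c^2+\delta^2)^{-2}.
\]
Since $M$ is determined by its bottom row, the series
\[
F=\sum_{M\in\tilde\B}G_2|_kM-\sum_{M\in\B}G_1|_kM,\qquad
\tilde F=\sum_{M\in\tilde\B}G_1|_kM-\sum_{M\in\B}G_2|_kM
\]
converge absolutely and locally uniformly. They define $2$-periodic holomorphic functions with
\begin{equation}\label{eq:Fbound}
[F]+[\tilde F]\ll k^{s+1/2}e^{q\rho}.
\end{equation}
By \eqref{eq:sets}, all but two terms cancel in $F+\tilde F|_k\sS$, and what remains is $G_1+G_2|_k\sS=G$.

Since $k/2>q$, the bound \eqref{eq:Fbound} shows that $F$ and $\tilde F$ tend to zero as $y\to\infty$. They therefore have expansions as in \eqref{eq:functional}. Compute the $n$th coefficient on the segment $|\real\tau|\leq1$, $y=k/2\pi n$. By \eqref{eq:psi} and \eqref{eq:Fbound},
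\[
|\bc_n|\ll n^{d/4}k^{s+1/2}(k/n+n/k)^q.
\]
Thus $\bc$ represents $\ell$ and satisfies \eqref{eq:dual}.
\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\section{Functions of limited decay}\label{sec:decay}
We prove Theorem \ref{thm:decay}. Part (ii) follows from Proposition \ref{prop:closed}(i),(iv) and Abel's theorem, so only part (i) remains.

\subsection{Sufficiency}
Let $B>\max(d,3)$. It suffices to find kernels for which \eqref{eq:formula} holds on $\Sch(\R^d)$ and
\begin{equation}\label{eq:summable}
\sum_{n\geq1}n^{-B/2}\int_S\big(|A_n(x,\zeta)|+|\tilde A_n(x,\zeta)|\big)\,d\zeta
\end{equation}
converges for every $x$, uniformly in $x$ if $d\geq5$. Indeed, let $f\in\W_B$ and $\chi_\varepsilon(x)=e^{-\pi|\varepsilon x|^2}$. The function $f^\varepsilon=\chi_\varepsilon\cdot(f*\hat\chi_\varepsilon)$ is Schwartz, with Fourier transform $\hat\chi_\varepsilon*(\chi_\varepsilon\hat f)$. Both are $O((1+|x|)^{-B})$, uniformly for $\varepsilon\leq1$, and they tend pointwise to $f$ and $\hat f$. So \eqref{eq:formula} passes to the limit by dominated convergence.

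For even $d$, take
\[
A_n(x,\zeta)=A_n^\flat(x,\zeta)+\sum_{u:\ m<m_0,\ n\in I_k}n^{-m/2}a_{k,n}(|x|)\,u(x)u(\zeta),
\]
and define $\tilde A_n$ in the same way from $\tilde A_n^\flat$ and $i^m\hat a_{k,n}$. Then \eqref{eq:formula} holds on $\Sch(\R^d)$, by \eqref{eq:BRS} and Proposition \ref{prop:closed}(iii). By Proposition \ref{prop:closed}(i) and \eqref{eq:low}, the kernels are $O(n^{d/2-1})$ for $d\geq6$, $O_{x,\varepsilon}(n^{1+\varepsilon})$ for $d=4$, and $O_{x,\varepsilon}(n^{1/2+\varepsilon})$ for $d=2$. In each case \eqref{eq:summable} converges as required.

For odd $d$, take the kernels of \S\ref{sec:odd}. If $d=3$, the term with $m=0$ is handled by \eqref{eq:low}. Let $A_n',\tilde A_n'$ be the sums of the terms with $m\geq m_0$. The sequences $u(x)\ba_k(|x|)$ and $\bb^u(x)$ represent the same functional, so
\[
u(x)\ba_k^*(|x|)=(1-\Pi_k)\bb^u(x).
\]
By Parseval's identity on $S$ and Lemma \ref{lem:projection},
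\[
\sum_{n\geq1}\omega_n\int_S\big(|A_n'(x,\zeta)|^2+|\tilde A_n'(x,\zeta)|^2\big)\,d\zeta\leq144\,D(x).
\]
Since $\sum_nn^{-B}/\omega_n<\infty$, the required convergence of \eqref{eq:summable} follows from the Cauchy--Schwarz inequality and \eqref{eq:D}.

\subsection{Necessity}
The spaces $\W_B$ decrease with $B$, so we may take $B=\max(d,3)$. Fix a point $x$ with $|x|^2\notin\Z$ and $x_1\neq0$. Suppose that \eqref{eq:formula} holds at $x$, with absolute convergence, for all $f\in\W_B$.

First let $d\geq3$, so that $B=d$. Let $Tf\in\ell^1$ be the list of all terms of the two series. By the closed graph theorem, $T:\W_d\to\ell^1$ is bounded. Take $h\in C_c^\infty(\R^d)$ with $h(0)=1$ and put $h_j=h(j(\,\cdot-x))$. Then $|\hat h_j(\xi)|=j^{-d}|\hat h(\xi/j)|$, so $(h_j)$ is bounded in $\W_d$. Pointwise, $h_j$ tends to the indicator function of $\{x\}$ and $\hat h_j$ tends to zero.

The map $f\mapsto((1+|\cdot|)^df,(1+|\cdot|)^d\hat f)$ embeds the closed span of the $h_j$ into $C_0(\R^d)^2$. By the Riesz representation theorem and dominated convergence, $(h_j)$ is weakly Cauchy. By Schur's theorem, $Th_j$ converges in the norm of $\ell^1$. Each of its entries tends to zero, so the limit is zero. But the entries of $Th_j$ add up to $h_j(x)=1$, a contradiction.

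Now let $d=2$ and $B=3$. Put $\lambda_n=\sqrt n\int_SA_n(x,\zeta)\zeta_1\,d\zeta$, and define $\tilde\lambda_n$ likewise from $\tilde A_n$. The function $\xi\mapsto\xi_1(1+|\xi|^2)^{-2}$ and its inverse Fourier transform lie in $\W_3$. Absolute convergence for these two functions gives
\begin{equation}\label{eq:lambda}
\sum_{n\geq1}\big(|\lambda_n|+|\tilde\lambda_n|\big)n^{-2}<\infty.
\end{equation}
For $0<\theta<1$, consider the following element of $\Sch_{\mathrm{rad}}(\R^4)$:
\[
g_\theta(r)=\frac\pi2\int_{-e^{-i\theta}}^{e^{i\theta}}e_\tau(r)\,d\tau=e^{-\pi r^2\sin\theta}\,\frac{\sin(\pi r^2\cos\theta)}{r^2}.
\]
The substitution $\tau\mapsto-1/\tau$ shows that $\hat g_\theta=g_\theta$. For $n\geq1$ we have
\[
|g_\theta(\sqrt n)|\leq\pi(1-\cos\theta)e^{-\pi n\sin\theta}\ll\min(\theta^2,n^{-2}).
\]
Applying \eqref{eq:formula} to $\xi\mapsto\xi_1g_\theta(|\xi|)$ gives
\[
x_1g_\theta(|x|)=\sum_{n\geq1}(\lambda_n-i\tilde\lambda_n)\,g_\theta(\sqrt n).
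\]
As $\theta\to0$, the right side tends to zero by \eqref{eq:lambda}. The left side tends to $x_1\sin(\pi|x|^2)/|x|^2\neq0$. This contradiction completes the proof of Theorem \ref{thm:decay}. \qed

\begin{thebibliography}{10}

\bibitem{BRS}
A.~Bondarenko, D.~Radchenko, and K.~Seip.
\newblock {\em Fourier interpolation with zeros of zeta and $L$-functions.}
\newblock Constr. Approx., 57:405--461, 2023.

\bibitem{BS}
A.~Bondarenko and K.~Seip.
\newblock {\em Fourier-invariant functions with dense zero sets.}
\newblock arXiv:2608.13468, 2026.

\bibitem{GV}
M.~Gerbelli-Gauthier and A.~Venkatesh.
\newblock {\em Cohomology of Fuchsian groups and Fourier interpolation.}
\newblock arXiv:2406.19511, 2024.

\bibitem{Kn}
M.~I. Knopp.
\newblock {\em Some new results on the Eichler cohomology of automorphic forms.}
\newblock Bull. Amer. Math. Soc., 80:607--632, 1974.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
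\newblock {\em The large sieve.}
\newblock Mathematika, 20:119--134, 1973.

\bibitem{RSun}
D.~Radchenko and Q.~Sun.
\newblock {\em Fourier interpolation in dimensions 3 and 4 and real-variable Kloosterman sums.}
\newblock arXiv:2510.04873, 2025.

\bibitem{RV}
D.~Radchenko and M.~Viazovska.
\newblock {\em Fourier interpolation on the real line.}
\newblock Publ. Math. Inst. Hautes \'Etudes Sci., 129:51--81, 2019.

\bibitem{RS}
J.~P.~G. Ramos and M.~Stoller.
\newblock {\em Perturbed Fourier uniqueness and interpolation results in higher dimensions.}
\newblock arXiv:2103.12015, 2021.

\bibitem{Ra}
R.~Rankin.
\newblock {\em Modular Forms and Functions.}
\newblock Cambridge University Press, 1977.

\bibitem{St}
M.~Stoller.
\newblock {\em Fourier interpolation from spheres.}
\newblock Trans. Amer. Math. Soc., 374:8045--8079, 2021. Numbering as in arXiv:2002.11627.

\end{thebibliography}
\end{document}
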